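# Symplectic hats in arbitrary caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre and Golla proved that every transverse link in $S^3$ bounds a symplectic surface, called a hat, in the punctured $\mathbb{CP}^2$. They asked whether a contact submanifold has a hat in a given symplectic cap exactly when it is null-homologous there. We prove this in codimension two, for every cap of every dimension. We also construct hats for zero sets of vector bundles of any rank. For contact submanifolds of dimension at least 3 and codimension at least 4 the answer is negative, and in high dimensions it is negative even for the punctured $\mathbb{CP}^n$.

## 1. Introduction

A *cap* is a compact connected symplectic manifold $(X^{2n},\omega)$, $n\ge2$, with a Liouville field $Z$ defined near $M=\partial X$ and pointing inwards. Put $\lambda=\iota_Z\omega$ and $\xi=\ker\lambda|_M$. The pair $(\omega,\lambda)$ defines a class $[\omega,\lambda]\in H^2(X,M;\mathbb R)$. A *projective cap* is the complement of an open Darboux ball in $\mathbb{CP}^n$.

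Let $C^{2m-1}\subset M$ be a closed contact submanifold, oriented by $\lambda\wedge\omega^{m-1}$. Its codimension is $2r$, where $r=n-m$ and $1\le r\le n-1$. Its normal bundle $N_C\subset\xi$ is symplectic, so it has a complex structure that is unique up to homotopy. A *hat* for $C$ is a compact symplectic submanifold $\Sigma\subset X$ with $\partial\Sigma=\Sigma\cap M=C$ that is tangent to $Z$ near $M$.

### Previous results

Every contact manifold has caps [CE, La]. Etnyre and Golla [EG] proved three existence theorems for hats.

- Every transverse link in a contact 3-manifold has a hat in *some* cap (Theorem 1.1; see also [GK]).
- Every transverse link in $(S^3,\xi_{\rm std})$ has a hat in the projective cap (Theorem 1.3).
- Links of isolated complete intersection singularities have hats in the projective cap (Proposition 1.13).

They left open the extension of the second theorem to higher dimension and codimension. They also posed the following "fundamental question".

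**Question** [EG, Question 1.2]. *Does $C$ have a hat in a given cap $X$ if and only if $C$ is null-homologous in $X$?*

Since then, Li and Zhang [LZ] have found low-degree hats for more links in $S^3$, and Côté and Fauteux-Chapleau [CF] have found obstructions to *exact* relative cobordisms. Presas [P] had earlier adapted Donaldson's method to manifolds with convex boundary, but there the boundary of the submanifold is not prescribed. To my knowledge the Question was open for general 4-dimensional caps, and for projective caps with $n\geq3$.

### New results

**Theorem A.** *Let $X^{2n}$ be any cap and $C\subset M$ a contact submanifold of codimension 2. Then $C$ has a hat in $X$ if and only if $[C]=0$ in $H_{2n-3}(X;\mathbb Z)$. The hat $\Sigma$ can be chosen so that $(X,\Sigma)$ is $(n-1)$-connected.*

*Suppose that $[\omega,\lambda]$ is a positive multiple of an integral class $a$. Then for every $A\in H_{2n-2}(X,M;\mathbb Z)$ with $\partial A=-[C]$ and every sufficiently large integer $j$, there is such a hat in the class $A+j\,\mathrm{PD}(a)$.*

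The cap is neither deformed nor enlarged.

Say that $C$ is *cut out* by a complex vector bundle $E\to X$ of rank $r$ if $C$ is the transverse zero set of a section $f$ of $E|_M$ whose linearization $N_C\to E|_C$ is homotopic, through real isomorphisms, to a complex linear one.

**Theorem B.** *If $C$ is cut out by a bundle $E\to X$ of rank $r$, then $C$ has a hat $\Sigma$ such that $(X,\Sigma)$ is $(n-r)$-connected. In particular, $\Sigma$ is connected.*

**Corollary C.**

1. *Every codimension 2 contact submanifold of $(S^{2n-1},\xi_{\rm std})$ has a hat in every cap, and a projective hat of every sufficiently large degree.*
2. *Links of isolated complete intersection singularities have hats in every cap of $(S^{2n-1},\xi_{\rm std})$.*
3. *Let $Y$ be a closed symplectic manifold and $W\subset Y$ a compact domain with strongly convex boundary. Let $V\subset W$ be a properly embedded symplectic submanifold of codimension 2, tangent to the Liouville field near $\partial W$. Then $V=D\cap W$ for a closed symplectic submanifold $D\subset Y$ if and only if the class in $H^2(W;\mathbb Z)$ dual to $V$ extends to $Y$.*

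The codimension in Theorem A is sharp.

**Theorem D.**

1. *Whenever $2\le m\le n-2$, there are a cap $X^{2n}$ and a contact submanifold $C^{2m-1}$, null-homologous already in $M$, that has no hat in $X$.*
2. *Whenever $r\ge2$ and $n\ge 2r+4$, some contact submanifold of codimension $2r$ in $(S^{2n-1},\xi_{\rm std})$ has no hat in any projective cap.*

The only remaining case, $m=1<n-1$, follows from Gromov's $h$-principle (§8.4). Thus **the Question has a positive answer for all $(X^{2n},C^{2m-1})$ exactly when $m=1$ or $m=n-1$.**

Our hats have large degree, so they do not add to the computations of fillings in [EG, LZ]. We also leave open the projective case with $r\ge 2$ and $n<2r+4$.

### Method

The hat is the zero set of a section $f\otimes u+\sigma$. Here $u$ is an explicit holomorphic section of a high power of the prequantum bundle over a collar. It is exponentially large near $M$ and exponentially small further inside. The section $\sigma$ is bounded and approximately holomorphic in the sense of Donaldson and Auroux [D1, A].

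The first term forces the boundary to be $C$. Its derivatives are unbounded at Donaldson's scale, so the known transversality theorems do not apply. The key step (Lemma 2) is to treat $u$ as an *independent complex variable* in the thin layer where the two terms compete.

Adding an explicit section to control a Donaldson divisor is an idea of Auroux, Gayet and Mohsen [AGM]; see also [MT]. A dominant derivative in the Reeb direction also appears in the Giroux–Mohsen construction of open books [Gi]. Transversality along real hypersurfaces comes from [IMP, Mo].

## 2. Set-up for Theorem B

### 2.1 The collar

The flow of $Z$ gives a collar $[0,2b]\times M$ on which $\lambda=e^{t'}\alpha_0$. Let $R_C$ be the Reeb field of $\alpha_0|_C$. The form $\iota_{R_C}d\alpha_0$ on $TM|_C$ vanishes on $TC$. Hence it equals $d\varphi$ along $C$, for some $C^0$-small function $\varphi$ vanishing on $C$.

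Put $\alpha=e^{b+\varphi}\alpha_0$ and $t=t'-b-\varphi$. Then $\lambda=e^t\alpha$ and $Z=\partial_t$. Also $\iota_{R_C}d\alpha=0$, so the Reeb field $R$ of $\alpha$ is tangent to $C$.

The collar contains $[-3\epsilon,3\epsilon]\times M$ for some $\epsilon>0$. Our hat will be the cylinder over $C$ where $t\le-\epsilon$, so we may discard $\{t<-3\epsilon\}$. From now on, "the collar" means $[-3\epsilon,3\epsilon]\times M$. Sets of the form $\{t\ge t_0\}$ are understood to include its complement. Put $X_+=\{t\geq0\}$ and $\Pi=\langle\partial_t,R\rangle$.

Choose a compatible almost complex structure $J$ on $X$ that, on the collar, is $t$-invariant, satisfies $J\partial_t=R$, and preserves $\xi$ and $\xi\cap TC$. The cylinder over $C$ is then $J$-complex.

Give $E$ a Hermitian metric and a unitary connection, both pulled back from $M$ over the collar. In a thin tubular neighbourhood of $C$, replace $f$ by its linearization and then insert the given homotopy radially. This keeps the zero set and makes $\nabla f|_{N_C}$ complex linear. Extend $f$ to the collar independently of $t$. Then $\bar\partial f=0$ along the cylinder over $C$.

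### 2.2 The line bundle

We may assume that $k_0[\omega,\lambda]/2\pi$ lifts to a class $a\in H^2(X,M;\mathbb Z)$ for some $k_0>0$. Indeed, this holds for a form $\omega'$ that is arbitrarily close to $\omega$ and equal to it on the collar. We can choose $J$ as above, compatible with $\omega'$ and tamed by $\omega$. The submanifolds we construct will be symplectic for any fixed form taming $J$.

There is then a Hermitian line bundle $L$ with relative Chern class $a$ and curvature $-ik_0\omega$, trivialized over the collar with connection $d-ik_0\lambda$. Let $k=jk_0$, where $j$ is a large integer, and put
$$L_k=L^{\otimes j},\qquad \kappa=k^{-1/2}.$$
**All norms and distances on $X$ refer to the metric $g_k=k\,\omega(\cdot,J\cdot)$.** The letters $K$ and $c$ denote positive constants independent of $k$, which may change from line to line.

For a real linear map $A$ between Euclidean spaces, put $\nu(A)=\min_{|\ell|=1}|A^*\ell|$. This is 1-Lipschitz in $A$, is positive exactly when $A$ is onto, and satisfies $\nu(AB)\le\nu(A)\|B\|$. For a section $s$ of $E\otimes L_k$ define, pointwise,
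$$T(s)=|s|+\nu(\nabla s),\qquad [s]=|s|+|\nabla s|+|\nabla^2s|+\kappa^{-1}\big(|\bar\partial s|+|\nabla\bar\partial s|\big).$$
Put $\|s\|=\sup_X[s]$. Note that $|T(s)-T(s')|\le[s-s']$.

### 2.3 The large section

The section $f$ vanishes transversely. Along its zero set, $\bar\partial f=0$ and $\nabla f|_\xi$ is onto. By compactness and rescaling,
$$|\nabla f|\le K\kappa,\qquad |\nabla^2f|+|\nabla\bar\partial f|\le K\kappa^2,\qquad |\bar\partial f|\le K\kappa|f|,\qquad |f|+\nu(\nabla f|_\xi)\ge c(|f|+\kappa).\tag{1}$$

On the collar, consider the section $u=\exp(-k(e^t-1))$ of $L_k$. It satisfies
$$\nabla u=-\Theta u,\qquad \Theta=ke^t(dt+i\alpha).$$
The form $\Theta$ has type $(1,0)$, so $\bar\partial u=0$. Moreover
$$\Theta|_\xi=0,\qquad|\Theta(W)|=\kappa^{-1}e^{t/2}|W|\quad\text{for }W\in\Pi.\tag{2}$$

Fix a cutoff $\beta(t)$ equal to 1 for $t\le\epsilon$ and to 0 for $t\ge2\epsilon$, and put
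$$s_0=\beta\, f\otimes u .$$
Then
$$[s_0]\le Ke^{-ck}\quad\text{on }\{t\ge\epsilon/4\}.\tag{3}$$
If $s=s_0+\sigma$ with $\|\sigma\|\le1$, then (1)–(3) give
$$T(s)\ge c(|f|+\kappa)|u|-1\quad\text{on }\{t\le\epsilon\},\tag{4}$$
$$|\bar\partial s|\le K\kappa(1+|s|)\quad\text{on }X.\tag{5}$$
For (4), restrict $\nabla s$ to $\xi$. For (5), use $|\bar\partial s_0|\le K\kappa|s_0|$ on $\{t\le\epsilon\}$.

## 3. A quantitative Sard lemma

The following lemma is a variant of results of Yomdin [Y], Donaldson [D2] and Mohsen [Mo]. We prove the form we need. If $P$ is $\mathbb C^l$ or a real affine hyperplane in $\mathbb C^l$, let $P^c$ be the largest complex linear subspace parallel to $P$.

**Lemma 1.** *Fix $l,r,\rho,K_0$. There are $p,\delta_0,K>0$ with the following property. Let $G$ be a smooth map from the ball $B_{4\rho}\subset\mathbb C^l$ to $\mathbb C^r$, with $|G|\le K_0$ and $\|\bar\partial G\|_{C^1}\le\gamma\le1$. Let $P$ be as above, let $0<\delta<\delta_0$, and put $\eta=\delta|\log\delta|^{-p}$. Then for all $w$ in the $\delta$-ball of $\mathbb C^r$, outside a set of at most a quarter of its volume,*
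$$|G(z)+w|+\nu(dG_z|_{P^c})\ \ge\ \eta-K\big(\gamma+\operatorname{dist}(z,P)\big)\qquad\text{for all } z\in B_\rho .$$

*Proof.* Hörmander's $L^2$ estimate and interior elliptic estimates give a holomorphic map $\tilde G$ with $\|G-\tilde G\|_{C^1(B_{3\rho})}\le K\gamma$ (cf. [D1]). Some Taylor polynomial $Q$ of $\tilde G$, of degree at most $d$ with $2\le d\le K|\log\eta|$, satisfies $|\tilde G-Q|+|d\tilde G-dQ|\le\eta$ on $\bar B_{2\rho}$. Define
$$S=\{(z,y)\in (P\cap\bar B_{2\rho})\times\mathbb C^r:\ |y|\le1,\ \nu(dQ_z|_P)\le2\eta\},\qquad\Phi(z,y)=2\eta y-Q(z),$$
and let $\mathcal B=\Phi(S)\cap\{|w|\le\delta\}$.

*Every $w\notin\mathcal B$ in the $\delta$-ball is good.* For such $w$ we have $|Q+w|+\nu(dQ|_P)\ge2\eta$ on $P\cap\bar B_{2\rho}$.

As observed in [Mo], $\nu(A|_P)=\nu(A|_{P^c})$ for complex linear $A$. Indeed, multiplying $\ell$ by a unit complex number preserves $|(A|_{P^c})^*\ell|$. A suitable such multiple is real-orthogonal to the image of the remaining direction of $P$.

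Thus $|\tilde G+w|+\nu(d\tilde G|_{P^c})\ge\eta$ on $P\cap\bar B_{2\rho}$. The first two derivatives of $\tilde G$ are bounded on $\bar B_{2\rho}$. Comparing $z$ with the nearest point of $P$ gives the stated inequality when $\operatorname{dist}(z,P)\le\rho$. Otherwise it is trivial for large $K$.

*The set $\mathcal B$ is small.* For $w\in\mathcal B$, let $\psi(w)$ be the lexicographically least point of the compact set $S\cap\Phi^{-1}(w)$. The graph of $\psi$ is given by a first-order formula of fixed shape in polynomials of degree at most $2d$. So $\psi$ is semialgebraic, and hence $C^1$ on an open set $\mathcal B'\subset\mathcal B$ of full measure.

Since $\Phi\circ\psi=\mathrm{id}$ and $\nu(d\Phi)\le4\eta$ on $S$, we have
$$1\le4\eta\sum_{i,j}|\partial_i\psi_j|\quad\text{on }\mathcal B'.$$

By effective quantifier elimination [BPR, Ch. 14], a formula of fixed shape in polynomials of degree at most $2d$ is equivalent to a quantifier-free formula with at most $d^K$ polynomials of degree at most $d^K$. Here $K$ does not depend on the coefficients. So, after enlarging $K$, each finite fibre of $\psi_j$ on a line has at most $d^K$ points. All but finitely many such fibres are finite, and $\psi_j$ is bounded.

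The one-dimensional area formula now gives $\int|\partial_i\psi_j|\le Kd^K$ along each line parallel to the $i$-th axis. Integrating over the other $2r-1$ coordinates,
$$\operatorname{vol}\mathcal B\le K\eta\, d^K\delta^{2r-1}\le K\delta^{2r}\,|\log\eta|^K|\log\delta|^{-p}.$$
Here $K$ does not depend on $p$. Take $p>K$, and then take $\delta_0$ small. ∎

## 4. Local transversality

We recall Donaldson's peak sections [D1, §2]; see also [A]. Around each $x\in X_+$ there are Darboux coordinates $z\in\mathbb C^n$ for $k\omega$ in which $J$ is standard at $x$. On any ball of fixed radius, $J$ and $g_k$ are standard up to $O(\kappa)$ in $C^2$. Trivialize $E$ near $x$ using a fixed finite unitary atlas, so that its connection form is $O(\kappa)$ in $C^2$.

In a suitable unitary gauge, the connection on $L_k$ is $d+\frac14\sum(z_id\bar z_i-\bar z_idz_i)$. Let $\tau_x$ be the section $e^{-|z|^2/4}$, cut off at distance about $k^{1/6}$. For $w\in\mathbb C^r$,
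$$[w\,\tau_x](y)\le K|w|\,e^{-c\,d(x,y)^2}.\tag{6}$$
All these estimates are uniform in $x$. For large $k$, the section $\tau_x$ vanishes on $\{t\le-\epsilon\}$.

**Lemma 2.** *There are $p,\delta_0>0$ such that the following holds for $0<\delta<\delta_0$ and $k\ge k(\delta)$. If $\|\sigma\|\le1$ and $x\in X_+$, there is $w\in\mathbb C^r$ with $|w|\le\delta$ and*
$$T(s_0+\sigma+w\tau_x)\ge\delta|\log\delta|^{-p}\quad\text{on }B(x,2).$$

*Proof.* The ball $B(x,2)$ lies in $\{|z|\le3\}$. Write $\sigma=h\tau_x$ and $s=s_0+\sigma+w\tau_x=\phi\,\tau_x$. On any fixed coordinate ball, $\|h\|_{C^2}\le K$ and $\|\bar\partial h\|_{C^1}\le K\kappa$, where $\bar\partial$ is now the standard operator. Since $\nabla s=(d\phi+O(|\phi|))\tau_x$, we have
$$T(s)\ge c\big(|\phi|+\nu(d\phi)\big)\quad\text{on }\{|z|\le3\}.\tag{7}$$

We will find $w$ such that, at each point of $\{|z|\le3\}$, either $T(s)\ge1$ or
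$$|\phi|+\nu(d\phi)\ge c\eta-Kk^{-1/4},\tag{8}$$
with $\eta$ as in Lemma 1. By (7), this proves the lemma after increasing $p$ and decreasing $\delta_0$.

If $x\in\{t\ge\epsilon/2\}$, then (8) follows from (3) and Lemma 1 applied to $h$ with $P=\mathbb C^n$. So assume $t(x)<\epsilon/2$. Then $\beta=1$ on every fixed coordinate ball. Put
$$\mu=|f(x)|+\kappa,\qquad F=f/\mu,\qquad\zeta=\mu u/\tau_x .$$
By (1), on any fixed coordinate ball $|f|+\kappa$ is comparable to $\mu$, and
$$\|F\|_{C^2}\le K,\qquad\|\bar\partial F\|_{C^1}\le K\kappa.$$
Introduce a new variable $y\in\mathbb C$ and set $G(z,y)=h(z)+yF(z)$. Then
$$\phi(z)=G(z,\zeta(z))+w,\qquad d\zeta=\zeta\,(-\Theta+O(1)).\tag{9}$$

By (4), there is a constant $\Lambda\ge 1$ such that $T(s)\ge1$ wherever $|z|\le3$ and $|\zeta|\ge\Lambda$, for every $|w|\le1$. It remains to treat the points where $|\zeta|\le\Lambda$.

Let $P_0$ be the real affine hyperplane on which the first-order Taylor polynomial of $t$ at $x$ vanishes. Then $P_0^c=\xi_x$. On $\{|z|\le3\}$, the plane $\xi_z$ is within $O(\kappa)$ of $\xi_x$, and $\operatorname{dist}(z,P_0)\le K(\kappa^{-1}|t|+\kappa)$.

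If $k^{-1}\le|\zeta|\le\Lambda$, then $\big|\log|u|\big|\le K\log k$, because $\kappa\le\mu\le K$. In that case $|t|\le Kk^{-1}\log k$. Hence
$$\operatorname{dist}(z,P_0)\le K\kappa\log k\qquad\text{whenever }k^{-1}\le|\zeta(z)|\le\Lambda.\tag{10}$$

Apply Lemma 1, with $\rho=4+\Lambda$ and $\gamma=K\kappa$, to the three pairs
$$\text{(I) }(h,\mathbb C^n),\qquad\text{(II) }(h,P_0),\qquad\text{(III) }(G,P_0\times\mathbb C).$$
Each excludes at most a quarter of the $\delta$-ball, so some $w$ works for all three. We check (8) for this $w$.

*Case $|\zeta|\le k^{-1}$.* By (2) and (9), $\zeta F$ and its derivative are $O(\kappa)$. So (I) gives (8).

*Case $k^{-1}\le|\zeta|\le k^{-1/4}$.* Since $\Theta|_\xi=0$, both $\zeta F$ and its derivative along $\xi_z$ are $O(k^{-1/4})$. We have $\nu(d\phi)\ge\nu(d\phi|_{\xi_z})$, so (II) and (10) give (8).

*Case $k^{-1/4}\le|\zeta|\le\Lambda$.* By (2) and (9), $d\zeta|_{\xi_z}$ is bounded. Also $d\zeta|_\Pi:\Pi\to\mathbb C$ is invertible, with inverse of norm at most $K\kappa/|\zeta|\le Kk^{-1/4}$.

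Define $I:\xi_z\oplus\mathbb C\to\mathbb C^n$ by $I(V,v)=V+W$, where $W\in\Pi$ is determined by $d\zeta(V+W)=v$. Then $|W|\le Kk^{-1/4}(|V|+|v|)$. In particular $\|I\|\le2$. By (9),
$$d\phi\,(I(V,v))=dG_{(z,\zeta)}(V+W,v).$$
Since $dG$ is bounded,
$$2\nu(d\phi)\ge\nu(d\phi\circ I)\ge\nu\big(dG_{(z,\zeta)}|_{\xi_x\oplus\mathbb C}\big)-Kk^{-1/4}.$$
Now (III) and (10) give (8). ∎

## 5. Construction of the hat

**Proposition 3.** *There is $\eta_*>0$ such that, for all large $k$, some section $\sigma$ with $\|\sigma\|\le1$ vanishes on $\{t\le-\epsilon\}$ and satisfies $T(s_0+\sigma)\ge\eta_*$ on $X$.*

*Proof.* We use Donaldson's globalization [D1], which needs no bound on $s_0$.

Let $\Gamma$ be a maximal 1-separated subset of $X_+$. The balls $B(x,2)$, $x\in\Gamma$, cover the 1-neighbourhood of $X_+$. Outside that neighbourhood $t\le-c\kappa$. There $|u|\ge e^{c\sqrt k}$, so $T(s_0+\sigma)\ge1$ by (4) whenever $\|\sigma\|\le 1$.

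A ball of radius $D\ge1$ contains at most $KD^{2n}$ points of $\Gamma$. So $\Gamma$ splits into $D$-separated sets $\Gamma_1,\dots,\Gamma_N$, where $N\le KD^{2n}$ is independent of $k$. By (6), there is $K_1\ge1$, independent of $D$ and $k$, with the following two properties whenever all $|w_x|\le\delta$:

- $\big\|\sum_{x\in\Gamma_i}w_x\tau_x\big\|\le K_1\delta$.
- On $B(x_0,2)$ with $x_0\in\Gamma_i$, the terms with $x\ne x_0$ contribute at most $K_1\delta e^{-cD^2}$ to $[\,\cdot\,]$.

Fix $\delta_1<\min(\delta_0,e^{-1},1/(2K_1))$, and define
$$\eta_i=\delta_i|\log\delta_i|^{-p},\qquad\delta_{i+1}=\eta_i/(8K_1)\le\delta_i/2 .$$
The numbers $l_i=|\log\delta_i|$ satisfy $l_{i+1}\le l_i+K\sqrt{l_i}$. Hence $l_i\le Ki^2\le KD^{4n}$ for $i\le N$. We can therefore fix $D$ so large that
$$K_1\delta_ie^{-cD^2}\le\eta_i/2\qquad\text{for all }i\le N.$$
Take $k\ge\max_{i\le N} k(\delta_i)$.

Start with $\sigma_0=0$. Given $\sigma_{i-1}$, apply Lemma 2 with $\delta_i$ at each $x\in\Gamma_i$, and set $\sigma_i=\sigma_{i-1}+\sum_{x\in\Gamma_i}w_x\tau_x$. Then $\|\sigma_i\|\le2K_1\delta_1\le1$, and $T(s_0+\sigma_i)\ge\eta_i/2$ on the balls $B(x,2)$ with $x\in\Gamma_i$. The later steps change $T$ by at most $2K_1\delta_{i+1}=\eta_i/4$. So $\sigma=\sigma_N$ and $\eta_*=\eta_N/4$ work. ∎

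Put $s=s_0+\sigma$ and $\Sigma=s^{-1}(0)$. On $\{t\le-\epsilon\}$ we have $s=f\otimes u$, so $\Sigma$ is the cylinder over $C$ there.

Along $\Sigma$ we have $\nu(\nabla s)\ge\eta_*$, so $\Sigma$ is a smooth submanifold. By (5), $|\bar\partial s|\le K\kappa$ along $\Sigma$. The identity
$$\nabla_{JV}s=i\nabla_Vs-2i\,\bar\partial s(V)\tag{11}$$
shows that, for each unit vector $V\in T\Sigma$, the vector $JV$ lies within $2K\kappa/\eta_*$ of $T\Sigma$.

Hence, for any fixed symplectic form taming $J$, the submanifold $\Sigma$ is symplectic when $k$ is large. It is a hat for $C$, and it is dual to $c_r(E\otimes L_k)$.

## 6. Connectivity

We adapt the Morse-theoretic argument of [D1, A] to the unbounded section $s$. Constants may now depend on $\eta_*$.

**Lemma 4.** *For large $k$, the Hessian of $|s|^2$ at any critical point $x\notin\Sigma$ has at least $n-r+1$ negative eigenvalues.*

*Proof.* At $x$ we have $\operatorname{Re}\langle\nabla s,s\rangle=0$. Thus $\nu(\nabla s)=0$ and $|s|=T(s)\ge\eta_*$.

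Suppose first that $t(x)\le\epsilon$. Let $W$ be the unit vector along $\partial_t$. Then $\nabla_Ws=\nabla_W\sigma-\Theta(W)s_0$, where $\Theta(W)\geq1$ is real. Therefore
$$|s|^2-|s|\le\operatorname{Re}\langle s_0,s\rangle\le|s|,$$
so $|s|\le2$. Now (4) gives
$$(|f|+\kappa)|u|\le K.\tag{12}$$
If $x\in\{t\geq\epsilon\}$, then $|s|\le2$ by (3). In both cases, (5) and (11) give $\bar\partial s=O(\kappa)$ and $\langle\nabla s,s\rangle=O(\kappa)$ at $x$.

Let $U=\{V\in T_xX:\partial s(V)\in\mathbb C s\}$. This is a complex subspace of dimension at least $n-r+1$. For unit $V\in U$, the preceding estimates give $\nabla_Vs=O(\kappa)$.

We claim that also $\nabla_V\bar\partial s=O(\kappa)$. On $\{t\geq\epsilon\}$ this follows from (3). On $\{t\le\epsilon\}$ we have
$$\Theta(V)f\otimes u=\nabla_V\sigma+\nabla_Vf\otimes u-\nabla_Vs=O(1)$$
by (1) and (12). Using (1) and (12) again,
$$\nabla_V\bar\partial s=\nabla_V\bar\partial\sigma+\nabla_V\bar\partial f\otimes u-\Theta(V)\,\bar\partial f\otimes u=O(\kappa).$$

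Put $B(V,V')=\langle\nabla^2_{V,V'}s,s\rangle$, with the Hermitian product linear in its first argument. Differentiating (11) and pairing with $s$ gives $B(V,JV')=iB(V,V')+O(\kappa)$ for unit $V,V'\in U$. The curvature of $E\otimes L_k$ gives $B(V,JV)-B(JV,V)=-i|s|^2+O(\kappa)$. Hence
$$B(V,V)+B(JV,JV)=-|s|^2+O(\kappa).$$
The Hessian $\mathcal H$ of $|s|^2$ therefore satisfies
$$\mathcal H(V,V)+\mathcal H(JV,JV)=-2|s|^2+O(\kappa)<0 .$$
If $\mathcal H\ge0$ on a real subspace $U'\subset U$, then $U'\cap JU'=0$. So $\mathcal H$ has at least $\dim_{\mathbb C}U$ negative eigenvalues. ∎

Near $M$, the function $|s|^2=|f|^2|u|^2$ is strictly decreasing in $t$ away from $\Sigma$. So its negative gradient points into $X$ along $M\setminus C$. A small sublevel set is a tubular neighbourhood of $\Sigma$.

Perturb $|s|^2$ slightly so that it is Morse outside this neighbourhood. By Lemma 4, $X$ is obtained from $\Sigma$, up to homotopy, by attaching cells of dimension at least $n-r+1$. This proves Theorem B. ∎

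## 7. Proofs of Theorem A and Corollary C

*Theorem A.* A hat satisfies $\partial[\Sigma]=-[C]$, so the condition is necessary.

Conversely, suppose that $\partial A=-[C]$. Let $E$ be the line bundle with $c_1(E)$ dual to $A$. Then $c_1(E|_M)$ is dual to $C$, co-oriented by $N_C$.

Any co-oriented submanifold of codimension 2 is the transverse zero set of a section of the line bundle with the dual Chern class, and the linearization can be taken to preserve orientation. An orientation-preserving real isomorphism between complex lines is joined to its complex linear part by a segment of isomorphisms. So $E$ cuts out $C$, and Theorem B applies.

In the integral case the hat is dual to $c_1(E\otimes L^{\otimes j})$, and $j$ can be any large integer. ∎

*Corollary C.* Part 1 holds because $H_{2n-3}(S^{2n-1})=0$. For projective caps we also use that $H^2(X,M;\mathbb Z)\cong\mathbb Z$ is generated by the hyperplane class.

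For part 2, the defining holomorphic equations show that the link is cut out by the trivial bundle.

In part 3, necessity is clear. If the class extends to $Y$, then the class dual to $\partial V$ extends over $\overline{Y\setminus W}$. So $\partial V$ is null-homologous there. Apply Theorem A to each component of $\overline{Y\setminus W}$. The hats glue smoothly to $V$, since both are tangent to the Liouville field. ∎

## 8. Higher codimension

### 8.1 Two lemmas

We use two $h$-principles.

- Every almost contact structure on a closed manifold is homotopic to a contact structure [BEM].
- Consider an embedding of a closed contact manifold in a contact manifold, of codimension at least 4. Suppose its differential is homotopic through monomorphisms to an isocontact monomorphism $F$. Then it is isotopic to an isocontact embedding whose differential is homotopic to $F$ through isocontact monomorphisms (Gromov [Gr]; [EM, 12.3.1]).

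**Lemma 5.** *Let $C^{2m-1}\subset(M^{2n-1},\xi)$, $m\geq2$, be a closed submanifold whose normal bundle is a complex bundle $\mathcal N$ of rank $r\ge2$. Then $C$ is isotopic to a contact submanifold whose symplectic normal bundle has the same orientation and first Chern class as $\mathcal N$.*

*Proof.* The Stiefel manifolds $V_r(\mathbb C^{n-1})\subset V_{2r}(\mathbb C^{n-1}\oplus\mathbb R)$ are both $(2m-2)$-connected. We claim that the inclusion is onto on $\pi_{2m-1}$.

Fix $r-1$ complex vectors and vary the last one, $v\in S^{2m-1}$. Rotate $iv$ into the unit vector $e$ of the summand $\mathbb R$. This deforms the real frames $(\dots,v,iv)$ to $(\dots,v,e)$, and the latter family is the standard generator. The claim follows, so the pair of Stiefel manifolds is $(2m-1)$-connected.

By obstruction theory, the inclusion $\mathcal N\to TM|_C$ is homotopic through real monomorphisms to a complex monomorphism into $\xi$. Take orthogonal complements. This deforms the inclusion $TC\to TM$ to a monomorphism with image $\mathbb R R\oplus\xi'$, where $\xi'\oplus\mathcal N\cong\xi|_C$ as complex bundles.

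We obtain an almost contact structure on $C$. Apply the two $h$-principles in turn. The resulting symplectic normal bundle has the required orientation, and its first Chern class is $c_1(\xi|_C)-c_1(\xi')=c_1(\mathcal N)$. ∎

**Lemma 6.** *For $r\ge2$ and $j\ge1$, there is a closed submanifold $A_j^{2j}\subset\mathbb R^{2j+2r}$ with a complex normal bundle $\mathcal N$ such that $\int_{A_j}c_1(\mathcal N)^j\neq0$.*

*Proof.* The product of spheres $(\mathbb{CP}^1)^{j+1}$ embeds as a hypersurface in $\mathbb R^{2j+3}$. So it embeds in $\mathbb R^{2j+2r}$ with trivial normal bundle $\mathbb C^{r-1}$. Let $A_j$ be a smooth divisor of multidegree $(1,\dots,1)$ in it. Then $\mathcal N=\mathcal O(1,\dots,1)\oplus\mathbb C^{r-1}$, and the integral is $\pm(j+1)!$. ∎

### 8.2 Proof of Theorem D(1)

Let $X$ be the complement of an open Weinstein neighbourhood of a linear Lagrangian torus in $T^{2n}$. Then $M=T^n\times S^{n-1}$. A circle factor $\gamma$ of $T^n$ has infinite order in $H_1(T^{2n})$, and hence in $H_1(X)$.

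In a tubular neighbourhood $S^1\times\mathbb R^{2n-2}$ of $\gamma$, take $C=S^1\times A_{m-1}$. It is null-homologous there, because $\dim C\ge3$. Make it a contact submanifold using Lemma 5.

The class $c_1(N_C)^{m-1}\cap[C]$ is a nonzero multiple of $[\gamma]$ in $H_1(X)$. If $\Sigma$ were a hat, its symplectic normal bundle $N_\Sigma$ would extend $N_C$. This class would then be, up to sign, the boundary of $c_1(N_\Sigma)^{m-1}\cap[\Sigma]$. So it would vanish in $H_1(X)$, a contradiction. ∎

### 8.3 Proof of Theorem D(2)

Every hat satisfies
$$\big\langle[\omega,\lambda]\cup[\omega]^{m-1},[\Sigma]\big\rangle=\int_\Sigma\omega^m+\int_C\lambda\wedge\omega^{m-1}>0.\tag{13}$$
In particular, a projective hat has nonzero degree.

Put $q=n-2r\ge4$, $a=2r+4$ and $b=2r+2q-4$, so that $a+b=2n$. Place $A_2$ in the interior of $D^a$ and $A_{q-2}$ in the interior of $D^b$. Let
$$C=(A_2\times S^{b-1})\ \sqcup\ (S^{a-1}\times A_{q-2})\ \subset\ \partial(D^a\times D^b)=S^{2n-1}.$$
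Make $C$ a contact submanifold of the standard sphere using Lemma 5.

Let $\mathcal T$ be the Thom space of the universal oriented $2r$-plane bundle, pulled back to $BSO(2r)\times\mathbb{CP}^\infty$. A co-oriented submanifold of codimension $2r$, together with a class in its second cohomology, has a Pontryagin–Thom map to $\mathcal T$.

Let $y_j\in H^{2r+2j}(\mathcal T)$ be the Thom class times the $j$-th power of the generator of $H^2(\mathbb{CP}^\infty)$. The product $y_iy_j$ depends only on $i+j$.

Let $g:S^{2n-1}\to\mathcal T$ be the map associated with $(C,c_1(N_C))$, and put $\mathcal T'=\mathcal T\cup_gD^{2n}$. Restriction $H^i(\mathcal T')\to H^i(\mathcal T)$ is bijective for $i\le2n-2$. So $y_0,\dots,y_{q-1}$ extend uniquely to $\mathcal T'$, where they satisfy
$$y_0y_2=y_1^2,\qquad y_0y_{q-1}=y_1y_{q-2}.\tag{14}$$
The class
$$\Delta=y_2y_{q-2}-y_1y_{q-1}\in H^{2n}(\mathcal T')$$
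vanishes on $\mathcal T$. It therefore comes from an integer in $H^{2n}(\mathcal T',\mathcal T)\cong\mathbb Z$. We compute this integer in two ways.

By construction, $g$ factors up to homotopy through the attaching map $S^{2n-1}\to S^a\vee S^b$ of the top cell of $S^a\times S^b$. This gives a map $S^a\times S^b\to\mathcal T'$ of degree $\pm1$ on the top cell.

Under this map $y_1$ pulls back to zero, since $2r+2<a\le b$. By Lemma 6, $y_2$ is nonzero on $S^a$ and $y_{q-2}$ is nonzero on $S^b$. So $y_2y_{q-2}$ pulls back to a nonzero class. When $q=4$, this class is a square whose two cross terms add, because $a=b$ is even. Hence the integer is nonzero.

Now suppose that $C$ has a projective hat $\Sigma$. Then $(\Sigma,c_1(N_\Sigma))$ extends $g$ over $X$. This gives a map $\mathbb{CP}^n=X\cup D^{2n}\to\mathcal T'$ of degree $\pm1$ on the top cell.

Write the pullback of $y_j$ as $d_jH^{r+j}$, where $H$ is the hyperplane class. Then $d_0\ne0$ by (13). By (14),
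$$d_0(d_2d_{q-2}-d_1d_{q-1})=d_1^2d_{q-2}-d_1^2d_{q-2}=0 .$$
So $\Delta$ pulls back to zero, and the integer is zero. This is a contradiction. ∎

### 8.4 Transverse links in dimension at least five

For completeness, we check that the $h$-principle pointed out in [EG] settles the case $m=1$, $n\ge3$.

A null-homologous link bounds a connected, oriented, embedded surface $\Sigma\subset X$ that is cylindrical near $M$. Formula (13), applied to $X$ itself, shows that $[\omega]\ne0$. After tubing $\Sigma$ to closed surfaces, we may therefore make $\int_\Sigma\omega$ as large as we like. Then $\omega|_\Sigma$ is cohomologous to an area form, relative to a neighbourhood of $\partial\Sigma$.

Both $V_2(\mathbb R^{2n})$ and $S^{2n-1}$ are 2-connected. So the inclusion $T\Sigma\to TX$ is homotopic, relative to the boundary, to a symplectic monomorphism. These are the hypotheses of the relative $h$-principle for isosymplectic embeddings in codimension at least 4 ([Gr, §3.4.2]; [EM, 12.1.1]). It isotopes $\Sigma$ to a hat.
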